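# Vanishing viscosity and incremental minimization fail to select a rate-independent evolution on an open set of data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energetic, Visco-Energetic and Balanced Viscosity solutions of rate-independent systems are constructed as limits of subsequences of approximations. We show that passing to subsequences cannot be avoided, even for generic smooth data. There is an open set of $C^4$ energies on $\mathbb R^2$ and initial states for which the vanishing-viscosity approximation, the energetic scheme and every quadratic visco-energetic scheme all diverge. Each has uncountably many limit points, and every limit point has infinitely many jumps. We determine exactly how the jump times remember the vanishing viscosity. We also prove that all three notions of solution are non-unique on an open set of energies of the form $W(u)-\ell(t)\cdot u$.

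## 1. Introduction

Consider the rate-independent system
$$\partial|\cdot|(\dot u)+\nabla E(t,u)\ni0,\qquad t\in[t_0,1],\qquad u(t_0)=u_0. \tag{DN}$$
If $E(t,\cdot)$ is not convex, solutions may jump, and a selection principle is needed. The standard ones are the limit $\varepsilon\to0$ in
$$\partial|\cdot|(\dot u)+\varepsilon\dot u+\nabla E(t,u)\ni0, \tag{V}$$
and the limit $\tau\to0$ in the scheme
$$U_k\in\operatorname*{argmin}_v\Big\{E(t_k,v)+|v-U_{k-1}|+\frac\mu2|v-U_{k-1}|^2\Big\},\qquad t_k=t_0+k\tau,\quad U_0=u_0. \tag{IM}$$
In (IM) we put $\varepsilon=\mu\tau$ and identify $(U_k)$ with its piecewise constant interpolant. Any choice of minimizers is allowed. A point $(t,u)$ is *$\mu$-stable* if $u$ minimizes $E(t,\cdot)+|\cdot-u|+\frac\mu2|\cdot-u|^2$.

### Known results

We use the following theorem. Let $E$ be $C^1$ and coercive, with $|\partial_tE|\le C(1+E^+)$, and let $(t_0,u_0)$ be $0$-stable. Then the solutions of (V) and (IM) are uniformly bounded and have uniformly bounded variation. Hence every sequence has a pointwise convergent subsequence, and its limit is:

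- an *Energetic solution*, for (IM) with $\mu=0$ and $\tau\to0$ [1, 2];
- a *Visco-Energetic (VE) solution*, for (IM) with $\mu>0$ fixed and $\tau\to0$ [3];
- a *Balanced Viscosity (BV) solution*, for (V) with $\varepsilon\to0$, or for (IM) with $\varepsilon\to0$ and $\mu\to\infty$ [4, 5].

An Energetic solution is a curve of $0$-stable points such that
$$E(t,u(t))+\operatorname{Var}(u;[t_0,t])=E(t_0,u_0)+\int_{t_0}^t\partial_tE(s,u(s))\,ds.$$
For the other two notions we need only the following facts. A Lipschitz solution of (DN) is a BV solution, and it is a VE solution if all its points are $\mu$-stable. Solutions of each kind can be concatenated.

More is known in special cases.

- Smooth uniformly convex energies give uniqueness [1].
- In dimension one, Rossi and Savaré [6] characterized Energetic and BV solutions, and Minotti [7] characterized VE solutions, for $E=W(u)-\ell(t)u$. For strictly monotone loads and suitable initial data, their formulas determine the solution away from its jump times.
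- Also in dimension one, Minh [8] gave conditions ensuring finitely many jumps.
- Without dry friction, Zanini [9] proved convergence of the whole viscous family in any finite dimension, under transversality conditions.

The examples of non-uniqueness for smooth energies that I know (see [2]) rely on a symmetry or an exact coincidence. This leaves a basic question. For generic smooth data, does one of these procedures select a single evolution, with finitely many jumps? We show that the answer is no, for all of them at once, already in dimension two.

### New results

Write $u=(x,y)$ and define
$$W(u)=\tfrac12xy+\tfrac14x^3+|u|^4,$$
$$E_1=W-x+20ty+\tfrac{15}2tx^2+\tfrac{399}2t^2x,\qquad E_2=W-(1-78t^2)x+10ty.$$
Perturbations $G\in C^4([-1,1]\times\mathbb R^2)$ of the energy are measured in the norm $\max_{|\gamma|\le4}\sup|\partial^\gamma G|/(1+|u|^4)$.

**Definition.** Let $\Lambda>1$. A curve $u$ is a *$\Lambda$-cascade at $t_*$* if there are times $s_i\downarrow t_*$ such that

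- $u$ is constant on each $(s_{i+1},s_i)$, with different values on adjacent intervals;
- $\Lambda^i(s_i-t_*)$ has a finite positive limit.

The logarithm of this limit, taken in the circle $\mathbb R/(\log\Lambda)\mathbb Z$, is the *phase* $\Phi(u)$.

Cascades with different phases differ on a set of positive measure in every right neighbourhood of $t_*$.

**Theorem 1.** *There are $t_0\in(-1,0)$, $u^\sharp\in\mathbb R^2$ and a neighbourhood $\mathcal U$ of $(E_1,u^\sharp)$ with the following properties. For every $(E,u_0)\in\mathcal U$, the point $(t_0,u_0)$ is $0$-stable, and there are $t_*\in(t_0,1)$, $\Lambda,\Lambda_0>4$ and $c_0\in\mathbb R$ such that:*

**(a)** *Let $u$ be the pointwise limit of a sequence of solutions of (V) with $\varepsilon\to0$, or of (IM) with $\varepsilon\to0$ and $\inf\mu>0$. Then $u$ is a $\Lambda$-cascade at $t_*$, and*
$$\Phi(u)=c_0+\lim\ \tfrac12\log\Big(\varepsilon\log\frac1\varepsilon\Big)\pmod{\log\Lambda}. \tag{1.1}$$
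*In particular, the limit on the right exists in the circle.*

**(b)** *Let $u$ be the pointwise limit of a sequence of solutions of (IM) with $\mu=0$ and $\tau\to0$. Then $u$ is a $\Lambda_0$-cascade at $t_*$. Moreover, for each $\theta\in\mathbb R/\mathbb Z$ there is a Lebesgue null set $\mathcal N_\theta\subset\mathbb R/(\log\Lambda_0)\mathbb Z$, independent of the sequence, with this property: if $(t_0-t_*)/\tau\to\theta$ mod $1$ and $\log\tau\to\psi$ mod $\log\Lambda_0$, then $\Phi(u)-\psi\in\mathcal N_\theta$.*

For $E_1$ itself, $\Lambda=49+20\sqrt6$ and $\Lambda_0\approx5.38$.

**Corollary 2.** *Let $(E,u_0)\in\mathcal U$. The solutions of (V) with $\varepsilon=1/N$ converge neither almost everywhere nor in $L^1$ as $N\to\infty$. For every fixed $\mu\ge0$, the same holds for the solutions of (IM) with $\tau=(1-t_0)/N$. Each of these sequences has uncountably many limit points, and every limit point has infinitely many jumps. In particular, there are uncountably many Energetic solutions, BV solutions, and VE solutions for each $\mu>0$.*

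*Proof.* If $\varepsilon$ is a positive multiple of $1/N$, then $\frac12\log(\varepsilon\log\frac1\varepsilon)$ tends to $-\infty$ with increments tending to $0$. It therefore accumulates at every point of the circle. By compactness and (1.1), every phase is attained by a limit point.

Now let $\mu=0$, and write $(t_0-t_*)/\tau=Nx_0$. For every $\delta>0$, the integers $N$ with $\operatorname{dist}(Nx_0,\mathbb Z)<\delta$ have bounded gaps. Hence for every $\psi$ there is a convergent subsequence as in (b) with $\theta=0$. So the null sets $\Phi(u)-\mathcal N_0$, with $u$ ranging over the limit points, cover the circle. There must be uncountably many phases. ∎

The energy $E_2$ has the form $W(u)-\ell(t)\cdot u$ studied in [6, 7]. Non-uniqueness is robust in this class too.

**Theorem 3.** *There are $t_0$, $u^\sharp$ and a neighbourhood of $(E_2,u^\sharp)$ in which every $(E,u_0)$ has a continuum of Energetic solutions with infinitely many jumps, a continuum of BV solutions, and a continuum of VE solutions for each $\mu>0$.*

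Adding decoupled quadratic coordinates gives examples in every dimension $d\ge2$. Openness is proved here only for $d=2$. Divergence of the approximations is claimed near $E_1$, not near $E_2$.

### The mechanism and its sources

System (DN) alternates between waiting and moving along $-\nabla E$. It can therefore be viewed as a Filippov system in $(t,u)$-space with switching surface $|\nabla E|=1$. The energy $E_1$ gives this system a *Teixeira two-fold singularity*, which an open set of trajectories reaches in finite time.

For general Filippov systems, the indeterminacy at such a point, its linear return map and its outgoing phase are known [10, 11, 12]. An inertial mechanical example is given in [13]. At a different type of two-fold, a regularization does select one orbit [14]. The Weber-type equation in Section 5 is familiar from folded nodes [15]. Convergence along geometric subsequences occurs for regularized non-Lipschitz ODEs [16].

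Here we realize the singularity in a variational system, compatibly with global stability. We then follow the viscous flow and the minimization schemes through it.

## 2. The singular point and one step of the scheme

Where $\nabla E\ne0$, put
$$h=|\nabla E|-1,\qquad n=-\frac{\nabla E}{|\nabla E|},\qquad\partial_n=n\cdot\nabla,\qquad a=\partial_th,\qquad b=-\partial_nh=D^2E\,n\cdot n.$$
Expanding at the origin, with cubic errors in $h$ and quadratic errors in $n,a,b$, gives:

| | $h$ | $n$ | $a$ | $b$ |
|---|---|---|---|---|
| $E_1$ | $-\frac y2-\frac58x^2-5tx+\frac12t^2$ | $(1,-\frac x2-20t)$ | $t-5x$ | $x-5t$ |
| $E_2$ | $-\frac y2-\frac58x^2+5tx-28t^2$ | $(1,-\frac x2-10t)$ | $5x-56t$ | $x-10t$ |

Thus $(h,a,b)$ are local coordinates on $(t,u)$-space. Every $E$ close to $E_i$ has a unique point $p_*=(t_*,u_*)$ near the origin where $h=a=b=0$. At $p_*$ define
$$A=\partial_ta,\quad P=-\partial_na,\quad Q=-\partial_tb,\quad B=\partial_nb,\quad g=\tfrac12\big(B-|\nabla h|^2\big),\quad\chi=\frac3{16g}.$$
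Define $\beta<\kappa$, $\lambda_*$ and $\nu$ by
$$\beta+\kappa=P+Q,\qquad\beta\kappa=PQ-AB,\qquad\lambda_*=\frac{Q-\beta}B,\qquad\nu=\frac\kappa\beta-1.$$
These constants depend continuously on $E$. Their model values are:

| | $A$ | $P$ | $Q$ | $B$ | $g$ | $\chi$ | $\beta$ | $\kappa$ | $\lambda_*$ | $\nu$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $E_1$ | 1 | 5 | 5 | 1 | 3/8 | 1/2 | 4 | 6 | 1 | 1/2 |
| $E_2$ | −56 | −5 | 10 | 1 | 3/8 | 1/2 | 2 | 3 | 8 | 1/2 |

From now on $E$ is sufficiently close to one of the models, and we translate so that $p_*=0$. For $p=(t,u)$ near $0$,
$$|p|\le C(|h|+|a|+|b|),\qquad\beta\kappa t+Ba+Pb=O(|h|+a^2+b^2). \tag{2.1}$$
The second relation holds because $\partial_t$ and $\partial_n$ span $\ker dh$ at $p_*$, and both annihilate its left side there.

Put $\xi=a-\lambda_*b$. The definitions give $P+B\lambda_*=\kappa$ and $A+Q\lambda_*=\kappa\lambda_*$. Hence at $p_*$, for every $\lambda$,
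$$(\partial_t+\lambda\partial_n)\xi=-\kappa(\lambda-\lambda_*),\qquad(\partial_t+\lambda\partial_n)b=-\beta+B(\lambda-\lambda_*). \tag{2.2}$$

**Lemma 4 (one step).** *There are $r_0>0$ and a neighbourhood $V$ of $p_*$, uniform for $E$ near the model, such that the following holds for $p=(t,u)\in V$.*

*For $0\le r\le r_0$, the equation $v=u+r\,n(t,v)$ has a unique solution $v(r)$. The function $H(r)=h(t,v(r))$ is $C^3$ in $(p,r)$ and strictly concave in $r$, and*
$$H(0)=h(p),\qquad H'(0)=-b(p),\qquad H''(r)=-2g+O(|p|+r). \tag{2.3}$$
*For every $\mu\ge0$, the global minimizers of $E(t,\cdot)+|\cdot-u|+\frac\mu2|\cdot-u|^2$ are the points $v(r)$ where $r$ minimizes $\int_0^r(\mu s-H(s))\,ds$ on $[0,r_0]$. Such an $r$ satisfies:*

1. *If $r>0$, then $H(r)=\mu r$ and $H'(r)\le\mu$.*
2. *If $h(p)>0$, then $r>0$ and $(\mu+b(p))r\le h(p)$.*
3. *If $h(p)\le0$ and $\mu+b(p)\ge0$, then $r=0$.*
4. *Let $\mu=0$. Then $r\le C(|b|+|h|^{1/2})$. Put $G(p,r)=\int_0^1H(sr)\,ds$ and $M(p)=\max_{[0,r_0]}G(p,\cdot)$. Then*
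$$M=h+\chi\,(b^-)^2\,(1+O(|p|)),\qquad b^-=\max(-b,0).$$
*The point $p$ is $0$-stable if and only if $M\le0$. If $M<0$ then $r=0$, and if $M>0$ then $r>0$.*

*Proof.* For $v=\rho(c,s)$ with $c^2+s^2=1$, both models satisfy
$$E_i(0,v)+|v|=\rho\Big[1-c+\tfrac12\rho cs+\tfrac14\rho^2c^3+\rho^3\Big].$$
If $c\ge\frac12$, use $1-c\ge s^2/2$ and complete the square: the bracket is at least $\rho^3$. If $c<\frac12$, it is at least $\frac12-\frac\rho4-\frac{\rho^2}4+\rho^3>0$. Thus $E_i(0,v)+|v|>E_i(0,0)$ for $v\neq0$.

By this inequality and quartic growth, for any given $r_0>0$ the inequality $E(t,v)+|v-u|\le E(t,u)$ forces $|v-u|<r_0$, provided $V$ and $E-E_i$ are small. This localizes all minimizers, for all $\mu\ge0$.

The critical points of $E(t,\cdot)$ on the circle $|v-u|=r$ solve $v=u\pm rn(t,v)$. For small $r_0$, each equation has one solution by contraction, and the plus sign gives the minimum. Since $n\cdot v'=1$,
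$$\frac d{dr}\Big[E(t,v(r))+r+\frac\mu2r^2\Big]=\mu r-H(r).$$
The expansion $v(r)=u+rn+r^2\partial_nn+O(r^3)$ gives $H'(0)=-b$ and $H''(0)=-\partial_nb+\nabla h\cdot\partial_nn$. At $p_*$ we have $\partial_nn=-D^2E\,n=\nabla h$. This proves (2.3).

Item 1 lists the optimality conditions. Items 2 and 3 follow from $H(0)=h$ and the inequality $H(r)<h-br$ for $r>0$. The bound on $r$ in item 4 follows from $H(r)=0$ and (2.3). The rest follows by maximizing
$$G=h-\tfrac12br-\tfrac13gr^2\big(1+O(|p|+r)\big).\qquad∎$$

For a discrete solution write
$$p_k=(t_k,U_k),\qquad r_k=|U_k-U_{k-1}|,\qquad\lambda_k=r_k/\tau,\qquad w_k=\lambda_k-\lambda_*.$$
We write $h_k,a_k,b_k,\xi_k$ for values at $p_k$, and $\hat h_k,\hat b_k$ for values at $(t_{k+1},U_k)$. Step $k$ is a *move* if $r_k>0$. In that case $h_k=\mu r_k=\varepsilon\lambda_k$.

With $r=r_{k+1}$, Taylor's formula gives
$$\begin{aligned}
h_{k+1}-h_k&=a_k\tau-b_kr+O(\tau^2+r^2),\\
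a_{k+1}-a_k&=A\tau-Pr+O\big((|p_k|+\tau+r)(\tau+r)\big),\\
b_{k+1}-b_k&=-Q\tau+Br+O\big((|p_k|+\tau+r)(\tau+r)\big).
\end{aligned} \tag{2.4}$$

It suffices to prove Theorem 1 for (IM). Indeed, (V) is the ODE $\varepsilon\dot u=h^+n$, whose right side is locally Lipschitz, and (IM) with $\mu=\varepsilon/\tau$ gives bounded solutions of its implicit Euler scheme. So for each $\varepsilon$ we can choose $\tau\le\varepsilon$ such that the two solutions differ by at most $\varepsilon$ uniformly.

Below, $o(1)$ refers to the given sequence of discrete solutions and is uniform over the indices under consideration.

## 3. An open set of data reaches the singular point

On $\{h=0,\ b\ne0\}$ consider the *sliding equation*
$$\dot u=(a/b)\,n.$$
It preserves $h=0$, and its solutions solve (DN) when $a/b\ge0$. Put $q=\xi/b=a/b-\lambda_*$. For bounded $q$, (2.1) and (2.2) give
$$\dot\xi=-\kappa q+O(|b|),\qquad\dot b=-\beta+Bq+O(|b|).$$
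For a small fixed $\delta$, define the funnels
$$\mathcal F_\pm=\{h=0,\ \ 0<q<\delta,\ \ 0<\pm b<\delta q\}.$$
In them,
$$\frac{d\log q}{d\log|b|}=\nu+O\big(q+|b|/q\big)\in\big(\tfrac14,\tfrac34\big).$$
So $q$ and $|b|/q$ decrease to $0$ as $|b|$ does. Consequently, an orbit in $\mathcal F_+$ stays there and reaches $p_*$ in finite forward time. An orbit in $\mathcal F_-$ does the same in backward time. In both cases
$$q=|b|^{\nu+o(1)}\quad\text{as }b\to0. \tag{3.1}$$

**Choice of the data.** For the model energy, choose $(t^\sharp,u^\sharp)\in\mathcal F_+$, and take $t_0$ slightly less than $t^\sharp$. For all $(E,u_0)$ near $(E_i,u^\sharp)$, the function $h(\cdot,u_0)$ increases from a negative value at $t_0$ to zero at some time $\bar t$. We have $a,b>0$ along the way, and $(\bar t,u_0)\in\mathcal F_+$. By Lemma 4, $(t_0,u_0)$ is $0$-stable.

Let $\bar u$ equal $u_0$ until time $\bar t$ and then slide to $p_*$.

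**Lemma 5.** *Let $\varepsilon+\tau\to0$, with arbitrary $\mu\ge0$. Then there are moves $k_0$ such that*
$$0<b_{k_0}\to0,\qquad\frac{\log b_{k_0}}{\log(\varepsilon+\tau)}\to0,\qquad q_{k_0}=b_{k_0}^{\nu+o(1)},\qquad\frac{w_{k_0}}{q_{k_0}}\to1.$$

*Proof.* Fix $t'\in(\bar t,0)$. We work in a compact neighbourhood of the graph of $\bar u|_{[t_0,t']}$ on which $a,b\ge c>0$.

By Lemma 4, the first move $k'$ occurs at time $\bar t+O(\tau)$. All later steps are moves, because $h_k\ge0$ and $a>0$ imply $\hat h_k>0$. Lemma 4(2) gives $(\varepsilon+c\tau)\lambda_{k+1}\le\varepsilon\lambda_k+C\tau$, so $\lambda_k$ is bounded.

Put $e_k=\lambda_k-a_k/b_k$. For $k\ge k'$, (2.4) gives
$$(\varepsilon+\tau b_k)e_{k+1}=\varepsilon e_k+O\big(\tau(\varepsilon+\tau)\big).$$
Therefore
$$|e_k|\le C\Big(\frac\varepsilon{\varepsilon+c\tau}\Big)^{k-k'}+C(\varepsilon+\tau),\qquad\sum_{k\ge k'}\tau|e_k|=O(\varepsilon+\tau).$$
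Since $U_k-U_{k-1}=\tau(a_k/b_k+e_k)\,n(p_k)$, Gronwall's lemma shows that the discrete solution stays in the neighbourhood and converges uniformly to $\bar u$ up to time $t'$.

At the last index before $t'$, the triple $(b_k,q_k,w_k)$ thus converges to the value of $(b,q,q)$ at $(t',\bar u(t'))$. Let $t'\uparrow0$ sufficiently slowly along the sequence, and use (3.1). ∎

## 4. The outgoing cascade preserves its phase

In Sections 4–6, $E$ is close to $E_1$. We distinguish two cases.

- **Case V:** $\mu\ge\mu_0>0$, so that $\tau\le\varepsilon/\mu_0$. Put $\eta=\sqrt\varepsilon$ and $I=[-2,1]$. Constants in estimates may depend on $\mu_0$.
- **Case E:** $\mu=0$. Put $\eta=\tau$ and $I=[0,1]$.

Write $\alpha=-a$ and $z=b/\alpha$. For $\alpha>0$ and $z\in I$, we define a waiting time $\sigma_*$, the number $D=Q\sigma_*-b$, and a jump length $r_*$. In Case V,
$$\sigma_*=2\alpha/A,\qquad r_*=2D/B.$$
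In Case E, $r_*=3D/(4g)$, and $\sigma_*$ is the zero of
$$\Gamma(\sigma)=-\alpha+\tfrac12A\sigma+\chi\,\frac{((Q\sigma-b)^+)^2}\sigma,\qquad\sigma>0.$$
This function increases with slope at least $A/2$. In both cases set
$$F(\alpha,b)=(\alpha-A\sigma_*+Pr_*,\ Br_*-D)=:\alpha\,m(z)\,\big(1,f(z)\big).$$

For $E_1$ and $\alpha=1$ we have $f=D/m$, where
$$\begin{aligned}
\text{Case V:}&\quad D=10-z,&&m=99-10z;\\
\text{Case E:}&\quad D=\tfrac1{26}\big(5-z+5\sqrt{1+10z-z^2}\big),&&m=1-\tfrac z5+\tfrac{49}5D.
\end{aligned}$$
In Case V, $f'=m^{-2}$. In Case E, $\frac5{13}\le D<1$, $0<D'<1$ and $f'=\big(D'(1-\frac z5)+\frac D5\big)m^{-2}$. So on $I$,
$$D>\alpha/3,\qquad m>4.5,\qquad0<f<\tfrac19,\qquad|f'|<\tfrac1{10}. \tag{4.1}$$
These inequalities persist for $E$ near $E_1$.

Call $k$ a *stop* if it is a move and $\hat h_k\le0$. At a stop, $0\le h_k\le C\tau(|a_k|+\tau)$.

**Lemma 6 (one cycle).** *There is $\delta_0>0$ with the following property. Let $k$ be a stop with values $(\alpha,b)$ such that $z\in I$ and $\eta/\delta_0\le\alpha\le\delta_0$. Put $e=\alpha^2+\eta$.*

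*Then the solution stays constant for a time $\sigma_*+O(e)$. It then moves by $r_*n(p_*)+O(e)$ within a time $O(\eta)$, and reaches its next stop, with values*
$$(\alpha',b')=F(\alpha,b)+O(e).$$

*Proof.* By (2.1), $|p_k|=O(\alpha)$. At $(t_k+\sigma,U_k)$ with $0\le\sigma\le C\alpha$, the functions $h,a,b$ take the respective values
$$h_k-\alpha\sigma+\tfrac12A\sigma^2+O(\alpha\sigma^2),\qquad-\alpha+A\sigma+O(\alpha\sigma),\qquad b_k-Q\sigma+O(\alpha\sigma). \tag{4.2}$$

*Case E.* Here $h_k=0$, and Lemma 4(4) gives
$$M(t_k+\sigma,U_k)=\sigma\big[\Gamma(\sigma)+O(\alpha\sigma)\big].$$
So the first move occurs at $\sigma=\sigma_*+O(e)$, and it has length $O(\alpha)$. Just before it, $h=-\chi D^2+O(\alpha e)$ and $b=-D+O(e)$. Hence for $r=O(\alpha)$,
$$H(r)=-g\Big(r-\frac D{4g}\Big)\Big(r-\frac{3D}{4g}\Big)+O(\alpha e),\qquad H'(r)=D-2gr+O(e).$$
The conditions $H(r)=0$ and $H'(r)\le0$ force $r=r_*+O(e)$. Now (2.4) gives $(\alpha',b')$. This move is a stop, because it ends with $h=0$ and $\alpha'\gg\tau$.

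*Case V.* Here $\tau=O(\alpha^2)$. For small $\delta_0$ we have $\mu+b\ge\mu/2$ throughout, so step $j+1$ is a move exactly when $\hat h_j>0$. The function $h(t_k+\sigma,U_k)$ is convex in $\sigma$ and nonpositive at $\sigma=\tau$. By (4.2), the solution therefore waits for a time $\sigma_*+O(\alpha^2)$. At the last index $j_0$ before it moves,
$$h_{j_0}=O(\alpha^3),\qquad a_{j_0}=\alpha+O(\alpha^2),\qquad b_{j_0}=-D+O(\alpha^2).$$

Put $x_j=\sum_{j_0<i\le j}r_i$ and $\sigma_j=t_j-t_{j_0}$. Consider $j$ up to the next stop, as long as $x_j\le2r_*$ and $\sigma_j\le c\alpha$, where $c$ is a small constant.

If all previous steps have length at most $\alpha$, then (2.4) gives $h_j=O(\alpha^2)$, and Lemma 4(2) gives $r_{j+1}=O(\alpha^2)$. So these bounds hold by induction. Summing (2.4), with $e_j=\sigma_j+\alpha^2$, we obtain
$$a_j=\alpha-Px_j+O(e_j),\quad b_j=-D+Bx_j+O(e_j),\quad h_j=\tfrac B2x_j(r_*-x_j)+O(\alpha e_j). \tag{4.3}$$
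Recall that $r_j=\tau h_j/\varepsilon$ at a move, and note that $D>8\alpha$. The motion has three stages.

1. While $x_j\le\alpha/20$, we have $a_j\ge2\alpha/3$ and $b_j\le-\alpha$. There is no stop, and $h_{j+1}-h_j\ge\alpha\tau/2$. Hence $x_j\ge\alpha(\sigma_j-\tau)^2/(4\varepsilon)$ for $j>j_0$. This stage lasts $O(\sqrt\varepsilon)$.
2. While $\alpha/20<x_j<r_*-\alpha/20$, we have $h_j\ge c'\alpha^2$. There is no stop, and this stage lasts $O(\varepsilon/\alpha)=O(\sqrt\varepsilon)$.
3. Once $x_j\ge r_*-\alpha/20$, we have $a_j\le-\alpha$ and $b_j\ge\alpha$, so $h_{j+1}-h_j\le-\alpha\tau/2$. If $j_1$ is a move in this stage, then $h_j\ge\alpha(t_{j_1}-t_j)/2$ at all earlier indices of the stage. Since the total displacement is $O(\alpha)$, this stage also lasts $O(\sqrt\varepsilon)$.

Thus $\sigma_j=O(\sqrt\varepsilon)$. Also, $h_j\ge0$ and (4.3) give $x_j\le r_*+O(e)$. For small $\delta_0$, the two provisional bounds on $x_j$ and $\sigma_j$ are therefore never reached, and a stop occurs in stage 3. There $h_j=O(\tau\alpha)$, so $x_j=r_*+O(e)$. Now (4.3) and $n=n(p_*)+O(\alpha)$ give the claim. ∎

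Let $z_*$ be the fixed point of the contraction $f$, and set $\Lambda=m(z_*)$. In Case E this number is the $\Lambda_0$ of Theorem 1. Define
$$\Theta(\alpha,b)=\frac{B-Pz_*}{\beta\kappa}\;\alpha\prod_{i\ge0}\frac{m(f^i(z))}\Lambda.$$
By (4.1), $\Theta$ is positive and $1$-homogeneous, and $\log(\Theta/\alpha)$ is Lipschitz in $z$. By construction, $\Theta\circ F=\Lambda\Theta$.

**Proposition 7.** *Suppose discrete solutions converge pointwise to $u$. Suppose each has a stop $(\alpha,b)$ with $z\in I$, $0<\alpha\to0$ and $\eta/\alpha\le\zeta$, where $\zeta\le\delta_0$ is fixed. Then $u$ is a $\Lambda$-cascade at $0$, and in $\mathbb R/(\log\Lambda)\mathbb Z$,*
$$\limsup\ \operatorname{dist}\big(\Phi(u),\log\Theta(\alpha,b)\big)\le C\zeta.$$

*Proof.* Iterate Lemma 6. In this proof, $j=0,\dots,J$ numbers the successive stops with $\alpha_j\le\delta_0$, and $T_j$ denotes their times. For small $\delta_0$, (4.1) gives $z_j\in I$ and $4\alpha_j\le\alpha_{j+1}\le C\alpha_j$. In particular $J\to\infty$.

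With $d_j=\alpha_j+\zeta4^{-j}$, Lemma 6 gives
$$\log\Theta_{j+1}=\log\Theta_j+\log\Lambda+O(d_j),\qquad|z_{j+1}-z_*|\le\tfrac1{10}|z_j-z_*|+Cd_j.$$
Summing the geometric errors, we get
$$\log\Theta_j=\log\Theta_0+j\log\Lambda+O(\alpha_j+\zeta),\qquad|z_j-z_*|\le C(\alpha_j+4^{-j}). \tag{4.4}$$
By (2.1), $\beta\kappa T_j=\alpha_j(B-Pz_j)+O(\alpha_j^2)$. Therefore
$$\log T_j=\log\Theta_j+O(\alpha_j+4^{-j}). \tag{4.5}$$

Take any subsequence. Pass to a further one along which $T_{J-i}\to s_i$ for every fixed $i$. Then $0<s_i\le C4^{-i}$ and
$$\log(s_i/s_{i+1})=\log\Lambda+O(s_i).$$
So $\Lambda^is_i$ has a finite positive limit. By Lemma 6, $u$ is constant on $(s_{i+1},s_i)$ and, for $i\geq1$, has a jump of size comparable to $s_i$ at $s_i$. Thus $u$ is a cascade.

Finally, take $j=J-i$ in (4.4) and (4.5), pass to the limit along the subsequence, and let $i\to\infty$. This gives the estimate. ∎

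It remains to locate a first stop after the singularity.

## 5. Passage with viscosity: proof of Theorem 1(a)

**Proposition 8.** *In Case V, as $\varepsilon\to0$, there is a stop with*
$$(\alpha,b)=\sqrt{\nu\beta\,\varepsilon\log(1/\varepsilon)}\;\big((\lambda_*,-1)+o(1)\big).$$

At this stop, $z\to-1/\lambda_*$, which is interior to $I$, and $\eta/\alpha\to0$. So Proposition 7 applies with every small $\zeta>0$. It yields Theorem 1(a), with
$$c_0=\log\big(\sqrt{\nu\beta}\;\Theta(\lambda_*,-1)\big).$$
Neither $\Lambda$ nor $c_0$ depends on $\mu_0$.

*Proof of Proposition 8.* It suffices to prove the claim along a further subsequence of any subsequence.

Suppose $k$ is a move with $p_k=o(1)$ and $\lambda_k\le2\lambda_*$. Then $\hat h_k=\varepsilon(\lambda_k+o(1))$. So $k$ can be a stop only if $\lambda_k=o(1)$. If it is not a stop, then $k+1$ is a move, $\lambda_{k+1}$ is bounded by Lemma 4(2), and (2.4) gives
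$$(\varepsilon+\tau b_k)(\lambda_{k+1}-\lambda_k)=\tau(\xi_k-b_kw_k)+O(\tau^2).$$
Write $\Delta\varphi=(\varphi_{k+1}-\varphi_k)/\tau$. Using (2.1), (2.2) and $\tau=O(\varepsilon)$, we obtain
$$\begin{aligned}
\varepsilon\Delta w&=(1+o(1))(\xi-bw)+O(\varepsilon),\\
\Delta\xi&=-\kappa w+O(|b|+|\xi|+\varepsilon),\\
\Delta b&=-\beta+Bw+o(1).
\end{aligned} \tag{5.1}$$
All right sides are evaluated at index $k$. The first line was used to replace $w_{k+1}$ by $w_k$ in the other two.

**Step 1: algebraic contraction.** Start at the index $k_0$ of Lemma 5, and put $R=w/q$. Let $L$ be a large constant. We claim that, until $b$ falls below $L\sqrt\varepsilon$, the positive quantities $b$, $q$ and $b/q$ decrease, and $|R-1|\le\frac1{20}$. All three quantities are $o(1)$ at $k_0$, since $0<\nu<1$.

Assume the claim up to index $k$. Then $w_k=o(1)$, so $k$ is not a stop. By (5.1),
$$\frac{\Delta\xi}\xi=-\frac{\kappa R+o(1)}b,\qquad\frac{\Delta b}b=-\frac{\beta+o(1)}b.$$
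Since $\tau/b=o(1)$, it follows that
$$\log\frac{q_{k+1}}{q_k}=\Big(\nu+\frac\kappa\beta(R_k-1)+o(1)\Big)\log\frac{b_{k+1}}{b_k}. \tag{5.2}$$
The coefficient lies in $(0,1)$, so $b$, $q$ and $b/q$ decrease.

Divide the first line of (5.1) by $q_k$, and use $q_k/q_{k+1}=1+O(\tau/b_k)$. With $\gamma_k=(1+o(1))\tau b_k/\varepsilon\in(0,1)$, we get
$$|R_{k+1}-1|\le(1-\gamma_k)|R_k-1|+C\gamma_k\,\varepsilon/b_k^2,$$
where $C$ is independent of $L$. Hence
$$|R_k-1|\le o(1)+C\varepsilon/b_k^2.$$
For large $L$ this closes the induction.

Let $k_1$ be the first index with $b<L\sqrt\varepsilon$, and sum (5.2). The terms $\varepsilon/b_k^2$ contribute $O(1)$. By Lemma 5,
$$\omega:=q_{k_1}=\varepsilon^{\nu/2+o(1)}. \tag{5.3}$$
Because $\nu<1$, we have $\sqrt{\varepsilon\log(1/\varepsilon)}=o(\omega)$. This makes the error terms in (5.1) negligible in the next two steps.

**Step 2: the deviation changes sign.** Put
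$$s=\sqrt{\beta/\varepsilon}\,(t-t_{k_1})-L/\sqrt\beta,\qquad w=\omega X,\qquad\xi=\omega\sqrt{\beta\varepsilon}\;\Xi.$$
At $k_1$ we have $|X-1|\le\frac1{20}$, and $\Xi$ is bounded. The index $k_0$ corresponds to $s\to-\infty$.

As long as $s,X,\Xi$ are bounded, there is no stop and $b=-\sqrt{\beta\varepsilon}\,(s+o(1))$. In that range, (5.1) is an Euler scheme, with vanishing step and vanishing error, for the linear system
$$X'=\Xi+sX,\qquad\Xi'=-(1+\nu)X.$$
By Gronwall's lemma, a subsequence converges locally uniformly on $\mathbb R$ to a solution of this system.

By Step 1, the limit satisfies $X(-L/\sqrt\beta)>0$, and $0\le-sX\le\frac{21}{20}\Xi$ for $s\le-L/\sqrt\beta$. Thus $|\Xi'|\le C\Xi/|s|$ there, and $X,\Xi$ grow at most polynomially as $s\to-\infty$.

The function $Z=-X'=-\Xi-sX$ satisfies
$$Z'=\nu X+sZ,\qquad Z''=sZ'+(1-\nu)Z.$$
Integration by parts shows that the second equation is solved by $Y(s)$ and $Y(-s)$, where
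$$Y(s)=\int_0^\infty x^{-\nu}e^{sx-x^2/2}\,dx.$$
As $s\to-\infty$, $Y(s)$ is bounded and $Y(-s)$ grows faster than any polynomial. Hence $Z=cY$. Since $\nu X=c(Y'-sY)$ is positive at a negative value of $s$, we have $c>0$.

As $s\to+\infty$, both $Y$ and $Y'/Y$ tend to infinity. So $X\to-\infty$. L'Hôpital's rule gives first $X/X'\to0$ and then $\Xi/X\to0$. Choosing a large fixed $s$, we obtain a move $k_2$ at which
$$w<0,\qquad|w|\asymp\omega,\qquad|\xi|\le\sqrt\varepsilon\,|w|,\qquad(2\kappa+3)\sqrt\varepsilon\le-b\le C\sqrt\varepsilon.$$

**Step 3: exponential escape.** Consider $k\ge k_2$, until the first stop and as long as $b_k^2\le\kappa\varepsilon\log(1/\varepsilon)$. We claim that $w$ and $b$ stay negative and decrease, and that $|\xi|\le\sqrt\varepsilon|w|$.

Under these hypotheses $|b|=o(|w|)$. So (5.1) gives, with some $|\vartheta|\le2$,
$$\Delta|w|=(1+o(1))\,\frac{|b|+\vartheta\sqrt\varepsilon}\varepsilon\,|w|\ \ge\ \frac{2\kappa|w|}{\sqrt\varepsilon}, \tag{5.4}$$
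$$|\Delta\xi|\le(\kappa+o(1))|w|\le\sqrt\varepsilon\,\Delta|w|,\qquad\Delta|b|=\beta+B|w|+o(1).$$
This proves the claim by induction.

Since $\lambda_k\geq0$, we have $|w|\le\lambda_*$. Then (5.4) gives $\sum\tau|w_k|=O(\sqrt\varepsilon)$, and hence
$$|b_k|=(\beta+o(1))(t_k-t_{k_2})+O(\sqrt\varepsilon).$$
The relative change of $|w|$ in one step is $O(|b|)=o(1)$. Taking logarithms in (5.4) and summing, we obtain
$$\log\frac{|w_k|}\omega=(1+o(1))\frac{b_k^2}{2\beta\varepsilon}+O\Big(\frac{|b_k|}{\sqrt\varepsilon}\Big). \tag{5.5}$$
By (5.3) and $|w_k|\le\lambda_*$, this implies
$$b_k^2\le(\nu\beta+o(1))\,\varepsilon\log(1/\varepsilon).$$
Since $\nu\beta<\kappa$, the provisional bound on $b_k^2$ is never reached. As $|b_k|$ grows at a rate bounded below, a stop must occur.

At the stop, $\lambda_k=o(1)$, so $|w_k|\to\lambda_*$. Now (5.5) gives $b_k^2=(\nu\beta+o(1))\,\varepsilon\log(1/\varepsilon)$. Finally, $a_k=\lambda_*b_k+\xi_k=\lambda_*b_k+O(\sqrt\varepsilon)$. ∎

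## 6. Passage without viscosity: proof of Theorem 1(b)

Let $\mu=0$. After passing to a subsequence, assume that $t_0/\tau\to\theta$ mod $1$ and $\log\tau\to\psi$ mod $\log\Lambda_0$. Recall that we have translated $t_*$ to $0$.

**Step 1: arrival at distance $O(\tau)$.** Put
$$c_1=\tfrac A2+Q\lambda_*-g\lambda_*^2,\qquad\tilde\xi=\xi+c_1\tau,\qquad\tilde q=\tilde\xi/b.$$
By Lemma 5, $\tilde q_{k_0}=o(1)$. Let $L$ be large. Suppose $k\geq k_0$ is a move with $L\tau\le b_k\le b_{k_0}$ and $\tilde q_k=o(1)$.

Then $h_k=0$, $a_k\asymp b_k$ and $\hat b_k\ge b_k/2$. By Lemma 4(2), step $k+1$ is a move and $\lambda=\lambda_{k+1}$ is bounded. The equation $H(r_{k+1})=0$ reads
$$a_k+\tfrac12A\tau-(b_k-Q\tau)\lambda-g\tau\lambda^2=O(\tau b_k).$$
Equivalently,
$$\tilde\xi_k=\big(b_k-Q\tau+g\tau(\lambda+\lambda_*)\big)w_{k+1}+O(\tau b_k).$$
Thus $w_{k+1}=(1+O(1/L))\tilde q_k+O(\tau)$. By (2.2) and (2.4), $b_{k+1}=b_k-(\beta+o(1))\tau$ and
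$$\tilde q_{k+1}=\frac{1-(\kappa+O(1/L))\,\tau/b_k}{1-(\beta+o(1))\,\tau/b_k}\;\tilde q_k+O(\tau).$$
Since $\kappa>\beta$, the fraction lies in $(0,1)$ for large $L$. By induction,
$$|\tilde q_k|\le|\tilde q_{k_0}|+Cb_{k_0}=o(1)$$
up to the first index $k_1$ with $b_{k_1}<L\tau$.

By (2.1), $p_{k_1}=O(\tau)$. Rescale $t,a,b,r$ by $1/\tau$ and $h$ by $1/\tau^2$. Every limit point of the rescaled state at $k_1$ satisfies
$$h=0,\qquad a-\lambda_*b=-c_1,\qquad\beta\kappa t+Ba+Pb=0,\qquad0\le b\le L,\qquad t\in\theta+\mathbb Z. \tag{6.1}$$
Since $P+B\lambda_*=\kappa\ne0$, only finitely many states satisfy (6.1).

**Step 2: the limit recursion.** By Lemma 4(4), a bounded rescaled state has a bounded rescaled next step. By (2.3) and (2.4), a subsequence of the rescaled solutions therefore converges, step by step from $k_1$, to an orbit of the recursion
$$\hat h=h+a+\tfrac A2,\qquad\hat b=b-Q,\qquad r\in\operatorname*{argmin}_{s\ge0}\Big(-\hat hs+\tfrac12\hat bs^2+\tfrac13gs^3\Big),$$
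$$(t,h,a,b)\mapsto\big(t+1,\ \ \hat h-\hat br-gr^2,\ \ a+A-Pr,\ \ \hat b+Br\big).$$

Consider all orbits that start from a state satisfying (6.1). They have the following properties.

- Each step has at most two minimizers, and at most one of them is positive.
- The relation $\beta\kappa t+Ba+Pb=0$ is preserved.
- The waiting time from any given state is bounded, because $A>0$ eventually makes $\hat h$ positive.
- After a move, $h=0$ and $\hat b+2gr\ge0$. Hence the new state has $b\ge(B-2g)r>0$.

So after any move at a time $t>0$ we have $B\alpha=\beta\kappa t+Pb$ with $b>0$. Therefore
$$\alpha\ge\beta\kappa t/B,\qquad0<z<B/P<1.$$

**Step 3: counting the possible phases.** Fix $L_1$ with $\beta\kappa L_1/B>1/\delta_0$. Let $S_0$ be the set of states reached by the first move after time $L_1$. It is finite, by the properties above. Let $S_j$ be the set of states reached after $j$ further moves.

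The proof of Lemma 6 in Case E applies to the limit recursion, with $\tau=1$ and with no Taylor errors. In particular, $\alpha>4^j/\delta_0$ on $S_j$. Moreover, the decision to wait or move is now governed exactly by the sign of the strictly increasing function $\Gamma$. So a tie can occur at no more than one grid time per cycle, and
$$\#S_j\le C\,2^j.$$

For each $j$, our subsequence has stops whose rescaled values converge to some $S\in S_j$. Apply Proposition 7 with $\zeta=\delta_04^{-j}$. By the homogeneity of $\Theta$,
$$\operatorname{dist}\big(\Phi(u)-\psi,\ \log\Theta(S)\big)\le C4^{-j}.$$
Proposition 7 also shows that $u$ is a $\Lambda_0$-cascade. Hence $\Phi(u)-\psi$ belongs to
$$\mathcal N_\theta=\bigcap_{j\ge0}\ \bigcup_{S\in S_j}\big\{\varphi:\operatorname{dist}(\varphi,\log\Theta(S))\le C4^{-j}\big\}.$$
This set does not depend on the sequence. Its measure is at most $C2^{-j}$ for every $j$, so it is null. This completes the proof of Theorem 1. ∎

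## 7. Linear loading: proof of Theorem 3

Let $E$ be near $E_2$, with the data chosen in Section 3. The curve $\bar u$ is a Lipschitz solution of (DN) ending at $p_*$. By Lemma 4(3), all its points are $0$-stable.

It suffices to construct distinct continuations for a short time. They extend to the final time by the existence theorem and concatenation.

**BV and VE solutions.** Leave $p_*$ along a sliding orbit in $\mathcal F_-$. On it, $h=0$, $a<0$, and the speed $a/b$ is close to $\lambda_*>0$. Follow this orbit until an arbitrary small time $t'$, and then keep $u$ constant.

Since $a<0$ and $\partial_ta<0$, we have $h<0$ after $t'$, on a time interval whose right endpoint is independent of $t'$. This gives a continuum of Lipschitz solutions of (DN), hence of BV solutions. For any $\mu>0$, we have $\mu+b>0$ for a short time. By Lemma 4(3), these curves are then $\mu$-stable, so they are VE solutions.

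**Energetic solutions.** Let $p(\rho)$ be the point with $(h,a,b)=(0,0,\rho)$, for small $\rho>0$. We construct an Energetic solution from $p(\rho)$ to a point $p(\mathcal R(\rho))$, in three pieces. We display the constants of $E_2$. All the inequalities and nondegeneracy conditions used are strict, so they persist for nearby $E$.

*Waiting.* Keep $u$ fixed for a time $\sigma=O(\rho)$. By Lemma 4(4),
$$M=\sigma^2\Big[-28+\tfrac12\big((10-\rho/\sigma)^+\big)^2+O(\rho)\Big].$$
The state is $0$-stable until $M$ returns to zero. This happens at
$$\sigma=\rho/\gamma+O(\rho^2),\qquad\gamma=10-\sqrt{56}\approx2.52.$$
At that time $b=-D+O(\rho^2)$, where $D=\sqrt{56}\,\rho/\gamma$.

*Jumping.* At that time, the maximum of $G$ is zero and is attained at $r=2D+O(\rho^2)$. Jump to $v(r)$. Since $G=0$, the energy drop equals the length of the jump.

The jump time and length depend continuously on $\rho$. Indeed, in the variables $\sigma'=\sigma/\rho$ and $r'=r/\rho$, the function $G/\rho^2$ converges in $C^2$, as $\rho\to0$, to
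$$-28\sigma'^2+\tfrac12(10\sigma'-1)r'-\tfrac18r'^2.$$
At the relevant solution of $G=\partial_rG=0$, we have $\partial_\sigma G>0$ and $\partial_r^2G<0$. So the implicit function theorem applies.

After the jump, $h=H(r)=G+r\partial_rG=0$, and
$$a=\gamma D+O(\rho^2),\qquad b=D+O(\rho^2).$$

*Sliding.* Now follow the sliding equation. Its speed $\lambda=a/b$ starts in $(0,3)$ and satisfies
$$b\dot\lambda=-(\lambda-7)(\lambda-8)+O(b),\qquad\dot b=\lambda-10+O(b).$$
So $\lambda$ decreases, and $d\log b/d\lambda$ is bounded for $\lambda\in[0,3]$. The orbit therefore reaches $a=0$ transversally, at a point $p(\mathcal R(\rho))$ with $\mathcal R(\rho)\asymp\rho$. Along the way $h=0$ and $b>0$, so all states are $0$-stable.

The map $\mathcal R$ is continuous. By (2.1), the time coordinate of $p(\rho)$ is $\frac56\rho+O(\rho^2)$, and it increases with $\rho$. A cycle lasts at least $\rho/\gamma+O(\rho^2)$. Hence, for small $\rho$,
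$$1.4\,\rho\le\mathcal R(\rho)\le C\rho.$$

Given a small $\rho_0$, the intermediate value theorem yields $\rho_j\downarrow0$ with $\mathcal R(\rho_{j+1})=\rho_j$. Concatenating the corresponding cycles gives a curve from $p_*$ to $p(\rho_0)$. It has infinitely many jumps, its variation is at most $C\sum_j\rho_j<\infty$, and all its points are $0$-stable. The energy balance holds on each cycle, and by summation it holds from $p_*$. Preceded by $\bar u$, this curve is an Energetic solution.

Between $p_*$ and $p(\rho_0)$, it meets the curve $p(\cdot)$ only at the points $p(\rho_j)$ with $j\ge1$, and $\rho_j\le\rho_0/1.4$. So it does not pass through $p(\rho_0')$ if $\rho_0/1.4<\rho_0'<\rho_0$. Different values of $\rho_0$ in a short interval therefore give different solutions. ∎
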